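\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\calP{\mathcal{P}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\calE{\mathcal{E}}
\newcommand\calL{\mathcal{L}}
\newcommand\FF{\mathbb{F}}

\title{On the classification of intriguing sets of type 4 in the Penttila--Williford scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elliptic quadric, intriguing set, association scheme}
\subjclass[2020]{05E30, 51E12}

\begin{document}

\begin{abstract}
An intriguing set of type 4 of the Penttila--Williford scheme has $xq^2(q-1)$ points, where $0<x<q+1$. Bamberg and Metsch classified these sets for $x\le1$. We classify them for $x<5q/16$, and for $x\le q/3$ when $q$ is odd: each arises from $x$ points on a line. The constant $5/16$ is the best one valid for all $q$. For odd $q$ we obtain the same classification for all but $o(q)$ values of $x$. For even $q$ we give three infinite families of other examples.
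\end{abstract}

\maketitle

\section{Introduction}

The elliptic quadric $\calQ=\mathsf{Q}^-(5,q)$ has hemisystems only in odd characteristic. Penttila and Williford \cite{PW} found a substitute in even characteristic, the relative hemisystems, by deleting a non-tangent hyperplane $H$. Their work rests on a $4$-class association scheme on $X=\calQ\setminus H$, defined for every prime power $q>2$. We number its eigenspaces $V_0,\dots,V_4$ as in \cite{BM}. A non-empty proper subset $Y$ of $X$ is an \emph{intriguing set of type $i$} if $\chi_Y\in V_0\oplus V_i$. The sets of type 1 are the relative hemisystems.

Bamberg and Metsch \cite{BM} studied the remaining types. They proved that a set of type 4 has at least $q^2(q-1)$ points, and that the sets of this size are the sets $p^\perp\cap X$ with $p\in\calQ\cap H$. We call these sets \emph{pencils}. Later, Bamberg and Lansdown \cite{BL} explained the sizes of the sets of types 1 and 3 by vanishing Krein parameters. Sun and Lu \cite{SL} constructed intriguing sets in several families of strongly regular graphs, including the quotient $NO_5^-(q)$ of the scheme for odd $q$. We know of no earlier characterisation of sets of type 4 beyond the minimum size.

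The \emph{parameter} of a set $Y$ of type 4 is the rational number $x$ with $|Y|=xq^2(q-1)$. The complement of $Y$ has parameter $q+1-x$, so the range to be considered is $x\le(q+1)/2$. The pencils of the points of a line of $\calQ\cap H$ partition $X$, and we call $Y$ \emph{trivial} if it is a union of classes of such a partition.

\begin{theorem}[Paraphrase of Theorem \ref{small}]\label{A}
An intriguing set of type 4 with parameter $x<5q/16$ is trivial. If $q$ is odd, the same holds for $x\le q/3$.
\end{theorem}

For $q=8$, the Suzuki--Tits ovoid gives a non-trivial set with $x=5q/16$. So, as a statement about all $q$, the first assertion admits neither a larger constant nor a weak inequality. Moreover, the constant cannot be pushed beyond $7/16$ by taking $q$ large: in Section \ref{examples} we construct non-trivial sets with $x=7q/16$ whenever $q\ge16$ is a power of $4$. For odd $q$ we can treat almost the whole range.

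\begin{theorem}[Paraphrase of Theorem \ref{almostall}]\label{B}
Let $q$ be odd. For every $\varepsilon>0$, the number of parameters $x\le(\frac12-\varepsilon)q$ of non-trivial intriguing sets of type 4 is bounded independently of $q$. Hence, for all but $o(q)$ of the possible parameters $1,\dots,q$, every intriguing set of type 4 is trivial.
\end{theorem}

This falls short of a complete classification: we do not know whether a non-trivial set exists for any odd $q$.

Our starting point is the family of integers $s_p$ introduced in \cite[Section 5]{BM}, and the linear relations in Lemma \ref{linear} extend those found there for $x=1$. The main tool is the quadratic identity \eqref{quad}. It is in the spirit of the identities behind the modular equalities for Cameron--Liebler line classes \cite{GM} and for $m$-ovoids \cite{GMP}.

\section{Preliminaries}

Put $\calP=\calQ\cap H$, a parabolic quadric $\mathsf{Q}(4,q)$. Unless we say otherwise, points and lines are those of $\calP$, and $p^\perp$ is the set consisting of $p$ and the points of $\calP$ collinear to $p$. Let $\calE$ be the set of elliptic quadrics cut out on $\calP$ by solids of $H$. Each member of $\calE$ meets each line in one point. The map sending $y\in X$ to the set of points of $\calP$ collinear to $y$ is two-to-one from $X$ onto $\calE$. We use it to regard functions on $\calE$ as functions on $X$. The pencil of $p$ corresponds to $\calE_p:=\{E\in\calE: p\in E\}$, and
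\[
|\calE|=\tfrac12q^2(q^2-1),\qquad |\calE_p|=\tfrac12q^2(q-1),\qquad |\calE_p\cap\calE_r|=\tfrac12q(q-1)
\]
for noncollinear points $p,r$. For such points, $p^\perp\cap r^\perp$ is a conic. If $q$ is odd, the polarity of $H$ shows that $z^\perp$ contains at most two points of this conic for each $z\ne p,r$. So for odd $q$, three pairwise noncollinear points have at most two common neighbours.

We need only the following facts about the scheme.

\begin{result}[{\cite[Section 3]{BM}}]\label{known}
Every pencil is an intriguing set of type 4, and $\dim V_4=q(q^2+1)/2$.
\end{result}

A \emph{weight} is a function $\gamma\colon\calP\to\mathbb{R}$. We write $\gamma(M)=\sum_{p\in M\cap\calP}\gamma_p$ and $\gamma^2(M)=\sum_{p\in M\cap\calP}\gamma_p^2$, and we denote the function $E\mapsto\gamma(E)$ on $\calE$ by $\hat\gamma$. Let $W$ be the space of all functions $\hat\gamma$. It contains the constants, because $\hat\chi_\ell=1$ for each line $\ell$.

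\begin{lemma}\label{span}
We have $W=V_0\oplus V_4$.
\end{lemma}
\begin{proof}
Result \ref{known} gives $W\subseteq V_0\oplus V_4$. Let $A$ be the collinearity matrix of $\calP$. The Gram matrix of the functions $\chi_{\calE_p}$ is $\frac12q(q-1)(J-A+(q-1)I)$. The non-principal eigenvalues of $A$ are $q-1$ and $-q-1$, the latter with multiplicity $q(q^2+1)/2$. Hence $\dim W=1+q(q^2+1)/2$.
\end{proof}

Thus the intriguing sets of type 4 correspond to the non-constant $\{0,1\}$-valued functions in $W$.

\section{A quadratic identity}

For $g\in W$, let $x$ be $q+1$ times the mean of $g$ on $\calE$, let $s_p$ be $q$ times the mean of $g$ on $\calE_p$, and put $h_p=s_p-x$. These quantities depend linearly on $g$. For the characteristic function of an intriguing set, $x$ is its parameter.

\begin{lemma}\label{linear}
Let $g=\hat\gamma-b$, where $\gamma$ is a weight and $b\in\mathbb{R}$.
\begin{enumerate}[(a)]
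\item We have $x=\gamma(\calP)-(q+1)b$ and $h_p=q\gamma_p-\gamma(p^\perp)+b$. The sum of $g$ over the points of $X$ on any line of $\calQ$ through $p$ that is not in $H$ equals $s_p$. Also $h(\ell)=-x$ for each line $\ell$, and $h(\calP)=-(q^2+1)x$.
\item For a solid $U$ of $H$, put $\varphi(U)=h(U)+(q+1)x$. Then
\[
\varphi(U)=\begin{cases}2q\,g(E)&\text{if }U\cap\calP=E\in\calE,\\ 0&\text{if $U\cap\calP$ is hyperbolic},\\ -qh_z&\text{if }U\cap\calP=z^\perp.\end{cases}
\]
In particular, $h=0$ implies $g=0$.
\item If $p,r$ are noncollinear and $C=p^\perp\cap r^\perp$, then
\[
2\sum_{E\ni p,r}g(E)=q(h_p+h_r)+h(C)+(q+1)x.
\]
\item For every point $p$,
\begin{align*}
4\sum_{E\ni p}g(E)^2&=2qs_p^2-(q-1)x^2+h^2(\calP)-2h^2(p^\perp),\\
4\sum_{E\in\calE}g(E)^2&=(q-1)h^2(\calP)+(q-1)^2x^2.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $\gamma$ by $\gamma-b\chi_\ell$, we may assume that $b=0$.

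(a) The numbers in Section 2 give $x=\gamma(\calP)$ and $s_p=q\gamma_p+\gamma(\calP\setminus p^\perp)$. Consider the $q$ points of $X$ on a line of $\calQ$ through $p$. Each point of $\calP\setminus p^\perp$ is collinear to one of them, and each point of $p^\perp\setminus\{p\}$ to none. So $g$ has sum $s_p$ on them. Finally $\sum_{p\in\ell}\gamma(p^\perp)=x+q\gamma(\ell)$, so $h(\ell)=-x$. Summing over all lines gives $h(\calP)$.

(b) A hyperbolic quadric is a union of $q+1$ disjoint lines, and $z^\perp$ is a union of $q+1$ lines on $z$. These cases therefore follow from (a). For $E\in\calE$ we have $|z^\perp\cap E|=1$ if $z\in E$, and $|z^\perp\cap E|=q+1$ otherwise. Hence $h(E)=qg(E)-g(E)-(q+1)(x-g(E))$, as required.

(c) Sum $\varphi$ over the $q^2+q+1$ solids on $p$ and $r$. The definition of $\varphi$ gives $q^2(h_p+h_r)+q(q+1)x$, whereas (b) gives $2q\sum_{E\ni p,r}g(E)-qh(C)$.

(d) For each projective line $L$ of $H$ on $p$, put $\omega_L=h(L\setminus\{p\})$. Then
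\[
\omega:=\sum_L\omega_L=-(q^2+1)x-h_p,\qquad \sum_L\omega_L^2=(q+1)s_p^2+h^2(\calP\setminus p^\perp).
\]
For $U\ni p$ we have $\varphi(U)=k+\sum_{L\subset U}\omega_L$, where $k=h_p+(q+1)x$. Each $L$ lies in $q^2+q+1$ solids, and each pair in $q+1$. Therefore
\begin{align*}
\sum_{U\ni p}\varphi(U)^2&=(q+1)(q^2+1)k^2+2(q^2+q+1)k\omega+(q+1)\omega^2+q^2\sum_L\omega_L^2\\
&=q^2\left(2qs_p^2-(q-1)x^2+h^2(\calP\setminus p^\perp)\right).
\end{align*}
By (b), this sum also equals $4q^2\sum_{E\ni p}g(E)^2+q^2h^2(p^\perp)$. This proves the first equation. To obtain the second, sum the first over all $p$, use $s^2(\calP)=h^2(\calP)+(q^2+1)(q-1)x^2$, and divide by $q^2+1$.
\end{proof}

From now on, $f\in W$ denotes the characteristic function of an intriguing set $Y$ of type 4, and $x,s,h$ belong to $f$ unless stated otherwise. We put
\[
d=q+1-2x,\qquad u_p=h_p(h_p+1).
\]

\begin{lemma}\label{boolean}\
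\begin{enumerate}[(a)]
\item We have $s_p\in\{0,\dots,q\}$ and $qx\in\mathbb{Z}$. If $q$ is odd, then $x\in\mathbb{Z}$, and hence $u_p\ge0$ for all $p$.
\item We have $u(\calP)=(q-1)x(q+1-x)$, and for every point $p$,
\begin{equation}\label{quad}
u(p^\perp)=qu_p-qdh_p+x(x-1).
\end{equation}
\item We have $\hat u=qdf+x(x-1)$.
\item If $f=\hat\gamma-b$, then $\sum_p\gamma_ph_p=x(q-x-b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first two claims follow from Lemma \ref{linear}(a), since $s(\ell)=qx$. Let $q$ be odd and let $\pi$ be the polar plane in $H$ of an external line. The sum of $\varphi$ over the solids on $\pi$ is $q(h(\pi)+2x)$. None of these solids is tangent, so the sum lies in $2q\mathbb{Z}$. Hence $h(\pi)+2x=s(\pi)-(q-1)x$ is an integer, and so is $x$.

(b) Since $f^2=f$, the left-hand sides in Lemma \ref{linear}(d) are $2q(q-1)s_p$ and $2q^2(q-1)x$. Thus $h^2(\calP)=2q^2x-(q-1)x^2$ and
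\begin{equation}\label{squares}
h^2(p^\perp)=qs_p^2-q(q-1)s_p+q^2x-(q-1)x^2.
\end{equation}
Now add $h(\calP)=-(q^2+1)x$ and $h(p^\perp)=-qh_p-(q+1)x$, respectively.

(c) By Lemma \ref{linear}(a) and \eqref{quad}, the weight $h$ belonging to $\hat u-x(x-1)-qdf$ is zero. Apply Lemma \ref{linear}(b).

(d) Taking means in $f\hat\gamma=(1+b)f$ gives $\sum_p\gamma_ps_p=q(1+b)x$. Subtract $x\gamma(\calP)=x(x+(q+1)b)$.
\end{proof}

\section{Non-trivial examples}\label{examples}

In this section $q$ is even. A trivial set has an integer parameter and satisfies $s_p\in\{0,q,x-1,x\}$ for all $p$.

\begin{example}[Parameter $(q+1)/2$]
Let $C$ be a conic of $\calP$ whose plane contains the nucleus of $\calP$. This point is the nucleus of $C$ and lies in no elliptic solid, so each $E\in\calE$ meets $C$ in $0$ or $2$ points. Hence $\frac12\hat\chi_C$ defines an intriguing set of type 4. Its parameter $(q+1)/2$ is not an integer.
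\end{example}

\begin{example}[Parameter $(q+1-\sqrt{2q})/2$]\label{tits}
Let $q\ge8$ be an odd power of $2$, and let $O$ be a Suzuki--Tits ovoid of $\calP\cong\mathsf{W}(3,q)$. Bagchi and Sastry \cite{BS} proved that $|O\cap E|=q+1\pm\sqrt{2q}$ for all $E\in\calE$. So
\[
f=\frac{\hat\chi_O-(q+1-\sqrt{2q})}{2\sqrt{2q}}
\]
defines an intriguing set of type 4. By Lemma \ref{linear}(a), its parameter is $(q+1-\sqrt{2q})/2$, which is not an integer. For $q=8$ it equals $5/2=5q/16$.
\end{example}

The next construction was suggested by the hemisystems of Bamberg, Giudici and Royle \cite{BGR}.

\begin{example}[Parameter $7q/16$]\label{cone}
Let $\FF_k$ be a proper subfield of $\FF_q$ with $k\ge4$, and let $T\colon\FF_q\to\FF_k$ be the trace. Choose a $2$-dimensional $\FF_k$-subspace $A$ of $\FF_q$ and a non-degenerate quadratic form $N\colon A\to\FF_k$. For $t\in\FF_q$, put $N_t(y)=N(y)+T(ty^2)$. As $t$ varies, $N_t$ runs equally often through the $k^2$ quadratic forms with the same polar form as $N$. Of these, $k(k+1)/2$ are hyperbolic. So $B=\{t: N_t\text{ is hyperbolic}\}$ has $q(k+1)/(2k)$ elements.

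Let $\calP$ have equation $X_0X_4+X_1X_3+X_2^2=0$. Define a weight $\gamma$ with value
\begin{itemize}
\item $1$ at $v=(0,0,0,0,1)$,
\item $1$ at the points $(0,1,y,y^2,t)$ with $y\in A$ and $T(t)=N(y)$,
\item $2-k$ at the points $(0,0,0,1,t)$ with $t\in B$,
\end{itemize}
and $0$ elsewhere. Its support lies in $v^\perp$, so $\gamma(E)=1$ if $v\in E$. Otherwise $E$ lies in a solid $X_4=\alpha X_0+z_0X_1+z_1X_2+z_2X_3$, and
\[
\gamma(E)=\bigl|\{y\in A: N_{z_2}(y)+T(z_1y)+T(z_0)=0\}\bigr|-(k-2)\chi_B(z_2).
\]
A translation of $A$ removes the linear term. The number of solutions is thus $k-1$ or $2k-1$ if $z_2\in B$, and $1$ or $k+1$ if $z_2\notin B$. In all cases $\gamma(E)\in\{1,k+1\}$. Hence $(\hat\gamma-1)/k$ defines an intriguing set of type 4, with parameter
\[
x=\frac{1+kq-(k-2)|B|-(q+1)}{k}=\frac{k^2-k+2}{2k^2}\,q.
\]
For $p=(0,0,0,1,t)$ with $t\in B$, Lemma \ref{linear}(a) gives $s_p=q/k$. Since $0<q/k<x-1$, the set is non-trivial. For $k=4$ we obtain $x=7q/16$.
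\end{example}

\section{Intriguing sets with small parameter}

We show that a non-trivial set has two noncollinear points at which $h$ is large. We then count the members of $\calE$ through both.

\begin{lemma}\label{twopoints}
Suppose that $Y$ is non-trivial and $d\ge2$. Then there are two noncollinear points $p$ satisfying $2s_p\ge q-1$ and $h_p>0$.
\end{lemma}
\begin{proof}
A set of pairwise collinear points lies on a line. So it suffices to find such a point outside any given line $\ell$.

Put $g=f-\sum_{z\in\ell}(s_z/q)\chi_{\calE_z}$, and let $k$ be the weight $h$ belonging to $g$. For $p\notin\ell$, put $t_p=s_z/q$, where $z$ is the point of $\ell$ collinear to $p$. By Lemma \ref{linear}(a), $k$ sums to zero on every line, $k$ vanishes on $\ell$, and $k_p=h_p+t_p$ for $p\notin\ell$. In particular $k(\calP)=0$ and $k(z^\perp)=-qk_z$ for all $z$. Multiplying \eqref{quad} by $k_p$ and summing therefore gives
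\[
\sum_pk_p\psi(h_p)=0,\qquad\text{where }\psi(\xi)=2\xi^2+(2-d)\xi.
\]
The other lines that meet $\ell$ partition $\calP\setminus\ell$. On each class, $t$ is constant and $k$ has sum zero. So $\sum_{p\notin\ell}k_p\psi(-t_p)=0$. Subtracting the two equations yields
\[
\sum_{p\notin\ell}k_p^2\,(2h_p-2t_p+2-d)=0.
\]
As $Y$ is non-trivial, we have $g\ne0$ and hence $k\ne0$. Thus some $p\notin\ell$ has $k_p\ne0$ and $2h_p\ge d-2+2t_p$. This gives $2s_p\ge q-1$ and $h_p\ge t_p\ge0$. Finally, $h_p+t_p\ne0$ forces $h_p>0$.
\end{proof}

\begin{theorem}\label{small}
Let $Y$ be an intriguing set of type 4 with parameter $x$. Suppose that $q$ is odd and $x\le q/3$, or that $q$ is even and $x<5q/16$. Then $x$ is an integer, and $Y$ is the union of the pencils of $x$ points on a line of $\calQ\cap H$.
\end{theorem}
\begin{proof}
Assume that $Y$ is non-trivial. We have $d\ge2$, so there are points $p,r$ as in Lemma \ref{twopoints}, say with $h_p\le h_r$. Put $C=p^\perp\cap r^\perp$. Since $f\le1$, Lemma \ref{linear}(c) gives
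\begin{equation}\label{pair}
-h(C)\ge q(h_p+h_r)+(q+1)x-q(q-1).
\end{equation}

\noindent\underline{Case 1: $q$ is odd.}
Here $x$ and all $h_z$ are integers, and $1\le x<d\le q$. Put
\[
\Phi(\xi)=(q-1)\xi(\xi+1)-qd\xi+x(x-1).
\]
By \eqref{quad}, $\Phi(h_p)=u(p^\perp\setminus\{p\})\ge0$. On the other hand, $\Phi$ is convex, and
\[
\Phi(1)\le 2(q-1)-qd+(d-1)(d-2)<0,\qquad \Phi(d-1)=x(x-1)-d(d-1)<0.
\]
As $h_p\ge1$, it follows that $h_r\ge h_p\ge d$.

Now sum \eqref{quad} over $C$. A point other than $p,r$ lies in $z^\perp$ for at most two points $z\in C$. Hence
\[
-qd\,h(C)\le\sum_{z\in C}u(z^\perp)\le(q-1)(u_p+u_r)+2u(\calP).
\]
Insert \eqref{pair}. The function $q^2d\xi-(q-1)\xi(\xi+1)$ is increasing on $[0,q]$, so the resulting inequality remains true when $h_p$ and $h_r$ are replaced by $d$. Using $x<d$, we obtain
\[
q^2d(q+3-3x)\le2(q-1)\bigl(d(d+1)+x(d+x)\bigr)\le2(q-1)(q+2)d<3q^2d.
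\]
This contradicts $3x\le q$.

\medskip
\noindent\underline{Case 2: $q$ is even.}
Here $s_p\ge q/2$, so $\theta:=2s_p/q-1\ge0$. For $z\in p^\perp\setminus\{p\}$ put $\xi_z=h_z+s_p/q$. These numbers sum to zero on each line through $p$, and \eqref{squares} gives
\[
\sum_z\xi_z^2=h^2(p^\perp)-h_p^2-\frac{q+1}{q}s_p^2=\frac q4\,\Omega(\theta),
\qquad \Omega(\theta):=q(q-2)\theta^2+2q-(d+\theta)^2.
\]
The conic $C$ has one point on each line through $p$. Applying the Cauchy--Schwarz inequality to $\xi$ and $\chi_C-1/q$ on $p^\perp\setminus\{p\}$, we find $\xi(C)^2\le\frac14(q^2-1)\Omega(\theta)$. From \eqref{pair} and $h_r\ge h_p$ we also have
\[
-\xi(C)\ge\tfrac12(q-1)Z(\theta),\qquad Z(\theta):=(2q+1)\theta+d-q.
\]
With $\kappa=(q-1)/(q+1)$, it follows that
\begin{equation}\label{even}
\kappa\max\{Z(\theta),0\}^2\le\Omega(\theta).
\end{equation}
Since $qx$ is an integer, we have $d\ge d_0$, where $d_0=3$ for $q=4$, $d_0=17/4$ for $q=8$, and $d_0=3q/8+1$ for $q\ge16$. Decreasing $d$ to $d_0$ decreases $Z(\theta)$ and increases $\Omega(\theta)$. So \eqref{even} still holds when we put $d=d_0$ in both polynomials, as we now do.

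Write $\kappa Z(t)^2-\Omega(t)=a_2t^2-2a_1t+a_0$, where
\[
a_2=\kappa(2q+1)^2-(q^2-2q-1),\quad a_1=\kappa(2q+1)(q-d_0)-d_0,\quad a_0=\kappa(q-d_0)^2+d_0^2-2q.
\]
The triple $(a_2,a_1,a_0)$ is $(\frac{208}5,\frac{12}5,\frac85)$ for $q=4$ and $(\frac{1600}9,\frac{136}3,13)$ for $q=8$. For $q=8n\ge16$, expansion gives
\[
(q+1)(a_0a_2-a_1^2)=q^2(16n^3-16n^2-24n-1)>0.
\]
In every case $a_0a_2>a_1^2$ and $d_0^2>2q$. Hence $\kappa Z(t)^2>\Omega(t)$ for all real $t$. By \eqref{even} we must have $Z(\theta)<0$, so $\theta$ lies between $0$ and the zero $t_0$ of $Z$. But $\Omega$ is convex, with $\Omega(0)<0$ and $\Omega(t_0)<0$. Thus $\Omega(\theta)<0$, contradicting \eqref{even}.
\end{proof}

\section{Almost all parameters; $q$ odd}

The first lemma will allow us to turn an approximate description of $f$ into an exact one.

\begin{lemma}\label{rigid}
For every $g\in W$ and every non-negative weight $\rho$,
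\[
\sum_{E\in\calE}\rho(E)g(E)^2\le\Bigl(6\max_p\rho_p+\frac{11}{q}\rho(\calP)\Bigr)\sum_{E\in\calE}g(E)^2.
\]
\end{lemma}
\begin{proof}
Let $x$ and $h$ belong to $g$, and put $N=\sum_Eg(E)^2$. Lemma \ref{linear}(d) gives
\[
\sum_{E\ni p}g(E)^2\le qh_p^2+qx^2+\tfrac14h^2(\calP),\qquad h^2(\calP)\le\frac{4N}{q-1},\qquad x^2\le\frac{4N}{(q-1)^2}.
\]
Multiply the first inequality by $\rho_p$, sum over $p$, and use $q\ge3$.
\end{proof}

For the next three lemmas, fix a sequence of non-trivial intriguing sets of type 4 with
\[
q\text{ odd},\qquad q\to\infty,\qquad d/q\to m>0.
\]
Theorem \ref{small} shows that $m\le1/3$. We suppress the index of the sequence. To avoid passing repeatedly to subsequences, we fix a non-principal ultrafilter on the indices. Limits and the symbols $o$ and $O$ refer to this ultrafilter, and assertions are understood to hold on a set of indices belonging to it. A \emph{constant} is a number independent of the index.

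A \emph{limit point} is a sequence consisting of one point of each quadric $\calP$. Two such sequences are identified if they agree on a set in the ultrafilter. \emph{Limit lines} are defined in the same way. For a bounded sequence of weights $\gamma$ and a limit point $p$, put $\bar\gamma(p)=\lim\gamma_p$. If $\bar\gamma$ vanishes at every limit point, then $\max|\gamma|=o(1)$, as one sees by choosing points where the maximum is attained.

Define
\[
c_p=\frac{u_p}{qd},\qquad y_p=\frac{h_p}{q},\qquad \nu_p=\frac{c(p^\perp)}{q},\qquad a=\lim\frac{x(x-1)}{qd}.
\]
By Lemma \ref{boolean}, these weights are bounded, $c\ge0$, $c(\calP)=O(q)$, and $f=\hat c-a+o(1)$. Parts (b) and (d) of that lemma give
\begin{equation}\label{third}
\sum_pc_p(y_p-m)=o(q).
\end{equation}
Uniformly in $p$, we have $c_p=y_p^2/m+o(1)$ and, by \eqref{quad}, $\nu_p=c_p-y_p+o(1)$. So $y_p(y_p-m)=m\nu_p+o(1)$. For $\beta\ge0$ put
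\[
e(\beta)=\sqrt{m^2+4m\beta},\qquad w(\beta)=\beta-\tfrac12(e(\beta)-m),
\]
so that $m\le e(\beta)\le m+2\beta$ and $0\le w(\beta)\le\beta$. Call $p$ \emph{high} if $y_p>m/2$, and \emph{low} otherwise. Solving the quadratic equation, we obtain uniformly
\begin{equation}\label{highlow}
\begin{aligned}
y_p&=\tfrac12(m-e(\nu_p))+o(1),& c_p&=w(\nu_p)+o(1)&&\text{if $p$ is low},\\
y_p&=\tfrac12(m+e(\nu_p))+o(1),& c_p&=w(\nu_p)+e(\nu_p)+o(1)&&\text{if $p$ is high}.
\end{aligned}
\end{equation}
In particular there are $O(q)$ high points.

For a limit line $\ell$, put $\beta_\ell=\lim c(\ell)/q$, $e_\ell=e(\beta_\ell)$ and $w_\ell=w(\beta_\ell)$. Call $\ell$ \emph{rich} if $\beta_\ell>0$. Two lines share at most one point, so $\sum_\ell w_\ell\le\sum_\ell\beta_\ell<\infty$. The sets $z^\perp\setminus\ell$ with $z\in\ell$ partition $\calP\setminus\ell$, and hence
\begin{equation}\label{excess}
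\sum_{z\in\ell}\bigl(\nu_z-c(\ell)/q\bigr)=O(1),
\end{equation}
where every term is non-negative.

\begin{lemma}\label{approx}\
\begin{enumerate}[(a)]
\item On a limit line $\ell$, all but $o(q)$ points satisfy $\nu_z=\beta_\ell+o(1)$. If $\ell$ is rich, the high points and the low points each form a positive proportion of $\ell$.
\item For each constant $\eta>0$, finitely many limit lines cover all points with $\nu_p\ge\eta$.
\item If $\calL$ is any finite set of limit lines as in (b), then the low points on no line of $\calL$ have total $c$-weight at most $C_0\eta q+o(q)$. The constant $C_0$ is independent of $\eta$ and $\calL$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim follows from \eqref{excess}. Since $h(\ell)=-x$, the mean of $y$ on $\ell$ tends to $0$. If $\ell$ is rich, the numbers $(m\pm e_\ell)/2$ are non-zero and of opposite sign, so \eqref{highlow} gives the second claim.

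(b) Let $k$ be constant, and let $p_1,\dots,p_k$ be pairwise noncollinear points with $\nu_{p_i}\ge\eta$. Any three of them have at most two common neighbours. So
\[
k\eta q\le\sum_ic(p_i^\perp)\le2c(\calP)+O(1).
\]
Fix $k$ so large that this is impossible, and take a maximal set of pairwise noncollinear points with $\nu\ge\eta$. It has fewer than $k$ members, and every point with $\nu\ge\eta$ lies in $p^\perp$ for some member $p$. Points other than $p$ on different lines through $p$ are noncollinear, so fewer than $k$ lines through each member are needed.

(c) We have $c_p(y_p-m)=y_p\nu_p+o(1)$. By (a) and $y(\ell)=O(1)$, each line of $\calL$ contributes $o(q)$ to \eqref{third}. So the points on no line of $\calL$ also contribute $o(q)$. Among them, high points have $y_p-m\le\eta+o(1)$ and low points have $y_p-m\le-m+o(1)$. The weight in question is therefore at most $\eta\,c(\calP)/m+o(q)$.
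\end{proof}

\begin{lemma}\label{exact}
There are only finitely many rich lines $\ell_1,\dots,\ell_K$, where $K\ge0$. Put $e_i=e_{\ell_i}$. There exist a finite set $Z$ of limit points, containing all intersection points of rich lines, a constant $b$, and bounded weights $\gamma$, such that
\[
f=\hat\gamma-b
\]
and such that for $p\notin Z$,
\[
\gamma_p=\begin{cases}0&\text{if $p$ is low},\\ e_i&\text{if $p$ is high and }p\in\ell_i,\\ m&\text{if $p$ is high and on no rich line}.\end{cases}
\]
Moreover, $\nu_p=o(1)$ uniformly on the points outside $Z$ and the rich lines.
\end{lemma}
\begin{proof}
Let $D=\{m\}\cup\{e_\ell:\ell\text{ is rich}\}$, and let $\Sigma$ be the set of finite sums of elements of $D$, allowing repetitions and the empty sum. Since $\sum\beta_\ell<\infty$, every sequence in $D$ has a non-increasing subsequence converging in $D$. All elements of $D$ are at least $m$, so bounded sequences in $\Sigma$ have the corresponding property. Thus $\Sigma$ is closed and contains no bounded strictly increasing sequence.

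Put $b=a-\sum_\ell w_\ell$. For a limit point $p$, put $c^*(p)=\bar c(p)-\sum_{\ell\ni p}w_\ell$. We claim that
\begin{equation}\label{pattern}
b-c^*(p)\in\Sigma\quad\text{or}\quad b+1-c^*(p)\in\Sigma.
\end{equation}
Let $\eta$ and $\calL$ be as in Lemma \ref{approx}. By that lemma and \eqref{highlow}, we can write
\[
c=c^0+\sum_{\ell\in\calL}w_\ell\chi_\ell+r,
\]
where $c^0$ has values in $D\cup\{0\}$ and $\sum_z|r_z|\le C_1\eta q+o(q)$, with $C_1$ independent of $\eta$ and $\calL$. Each point $z\ne p$ lies in at most a proportion $1/q$ of the members of $\calE_p$. So some $E\in\calE_p$ has $|r(E\setminus\{p\})|\le C_1\eta+o(1)$. For this $E$,
\[
\Bigl|f(E)+a-\bar c(p)-\sum_{\ell\in\calL,\ p\notin\ell}w_\ell-c^0(E\setminus\{p\})\Bigr|\le C_1\eta+o(1).
\]
Here $f(E)\in\{0,1\}$ and $c^0(E\setminus\{p\})\in\Sigma$. Let $\eta\to0$, enlarging $\calL$ so as to exhaust the rich lines. As $\Sigma$ is closed, \eqref{pattern} follows.

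Each rich line $\ell$ has a high limit point $p$ with $\bar\nu(p)=\beta_\ell$. This point is on no other rich line, so $c^*(p)=e_\ell$. If there were infinitely many rich lines, the numbers $e_\ell$ would include a strictly decreasing sequence. Then \eqref{pattern} would give a bounded strictly increasing sequence in $\Sigma$. So there are finitely many rich lines, and $\Sigma$ has finitely many elements in each bounded interval.

Now \eqref{pattern} shows that $c^*$ takes finitely many values. Hence so do $\bar c$, $\bar y$ and $\bar\nu$. By Lemma \ref{approx}(b), all limit points with $\bar\nu>0$ lie on a finite set of limit lines, in which we include the rich lines. By \eqref{excess}, each line $\ell$ of this set has only finitely many limit points with $\bar\nu\ne\beta_\ell$. Let $Z$ consist of all these exceptional limit points. It contains the intersection points of rich lines. Outside $Z$, we have $\bar\nu=\beta_{\ell_i}$ on $\ell_i$, and $\bar\nu=0$ off the rich lines.

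Define $\gamma$ outside $Z$ as in the statement, and put $\gamma_z=c^*(z)$ for $z\in Z$. Let
\[
\rho=c-\gamma-\sum_iw_{\ell_i}\chi_{\ell_i}.
\]
Then $\bar\rho=0$ by \eqref{highlow}, so $\max|\rho|=o(1)$. Thus the $O(q)$ points that are high, in $Z$, or on a rich line contribute $o(q)$ to $\sum|\rho_p|$. On the other points $\rho=c$. They also contribute $o(q)$, by Lemma \ref{approx}(c), because $\eta$ is arbitrary and each non-rich line has $c$-weight $o(q)$. So $\sum|\rho_p|=o(q)$.

Finally, put $g=f-\hat\gamma+b\in W$. Then $g=\hat\rho+o(1)$ uniformly. Every value of $\hat\gamma$ is an element of $\Sigma$ plus a sum of some of the constants $c^*(z)$, $z\in Z$. Hence there is a constant $\eta_0>0$ such that each non-zero value of $g$ has absolute value at least $2\eta_0$. Consequently $|\rho|(E)\ge\eta_0$ whenever $g(E)\ne0$. Lemma \ref{rigid}, applied to $|\rho|$, gives $\eta_0\sum g(E)^2\le o(1)\sum g(E)^2$. Thus $g=0$.
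\end{proof}

\begin{lemma}\label{bounded}
The difference $\Delta:=d-mq$ satisfies $\Delta=O(1)$.
\end{lemma}
\begin{proof}
We know that $\Delta=o(q)$. In the notation of Lemma \ref{exact}, let $S$ be the set of high points outside $Z$ and the rich lines. Put
\[
\lambda=\lim|S|/q,\qquad G_i=\gamma(\ell_i),\qquad F_p=\gamma(p^\perp)-b.
\]
Lemma \ref{linear}(a) gives $h_p=q\gamma_p-F_p$. Outside $Z$ we have $0\le\gamma\le2c$. So $F_p\ge-O(1)$ for all $p$, and $F_p=o(q)$ uniformly on $S$. For $p\in S$ we therefore have $h_p=(m+o(1))q$, and \eqref{quad} becomes
\begin{equation}\label{atS}
0\le u(p^\perp\setminus\{p\})=-qh_p(\Delta+F_p)+O(q^2).
\end{equation}
In particular,
\begin{equation}\label{oneside}
\Delta\le O(1)\quad\text{if }S\ne\varnothing.
\end{equation}

Next consider $\ell_i$. The sets $z^\perp\setminus\ell_i$ with $z\in\ell_i$ are disjoint, so
\begin{equation}\label{online}
\sum_{z\in\ell_i}|F_z-G_i|=O(q),\qquad \sum_{z\in\ell_i}u(z^\perp\setminus\ell_i)=O(q^3).
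\end{equation}
By Lemma \ref{approx}(a), there are a high point $z$ and a low point $z'$ of $\ell_i\setminus Z$ whose terms in these two sums are $O(1)$ and $O(q^2)$, respectively. Then $h_z=qe_i-G_i+O(1)$ and $h_{z'}=-G_i+O(1)$. Subtracting the equations \eqref{quad} for $z$ and $z'$ gives $q(h_z-h_{z'})(h_z+h_{z'}+1-d)=O(q^2)$. Hence
\begin{equation}\label{Gi}
2G_i=qe_i-d+O(1).
\end{equation}
From $x=\gamma(\calP)-(q+1)b$ we now obtain $2m|S|=(K-1)d+q(1+2b-\sum e_i)+O(1)$. Comparison with the limit yields
\begin{equation}\label{sizeS}
2m|S|=2m\lambda q+(K-1)\Delta+O(1).
\end{equation}

Put $\Theta=m\sum_{p\in S}F_p$. By \eqref{online}, $\sum_p\gamma_pF_p=\Theta+\sum_iG_i^2+O(q)$. By Lemma \ref{boolean}(d), the same sum equals $q\gamma^2(\calP)-x(q-x-b)$. Thus
\begin{equation}\label{theta}
\Theta=\sum_iG_i(qe_i-G_i)+qm^2|S|-\tfrac14(q^2-d^2)+O(q).
\end{equation}
Substituting \eqref{Gi} and \eqref{sizeS} gives
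\[
4\Theta=\Bigl(\sum_ie_i^2-(K-1)m^2+4m^2\lambda-1\Bigr)q^2-(K-1)\Delta^2+O(q).
\]
Since $\Theta=o(q^2)$, we conclude that
\begin{equation}\label{variance}
\sum_ie_i^2-(K-1)m^2+4m^2\lambda=1\qquad\text{and}\qquad\Theta=O(\Delta^2+q).
\end{equation}

\noindent\underline{Case 1: $\lambda=0$.}
If $K\ge2$, then \eqref{sizeS} and \eqref{oneside} give $\Delta=O(1)$, whether or not $S$ is empty. If $K=0$, then \eqref{variance} gives $m=1$, which is false.

Suppose that $K=1$. Then $e_1=1$ by \eqref{variance}, and $|S|=O(1)$ by \eqref{sizeS}. So the set $T$ of points $p\notin\ell_1$ with $\gamma_p\ne0$ has bounded size. Each of the weights $0$ and $1$ occurs on a positive proportion of $\ell_1$, and only a proportion $O(1/q)$ of $\calE$ meets $T$. Hence $f$ takes the values $-b$ and $1-b$, and so $b=0$. If $p\in T$, the same argument in $\calE_p$, with $T\setminus\{p\}$ in place of $T$, shows that $f$ takes the values $\gamma_p$ and $\gamma_p+1$. This is impossible, so $T=\varnothing$. But then $f(E)$ depends only on $E\cap\ell_1$, and $Y$ is trivial, a contradiction.

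\medskip
\noindent\underline{Case 2: $\lambda>0$.}
Let $R$ be the set of points outside $S$, $Z$ and the rich lines. From Lemma \ref{boolean}(b), the equation $h_p=q\gamma_p-F_p$, and \eqref{online}, we have
\begin{align*}
u(\calP)&=\tfrac14q(q^2-d^2)+O(q^2),\\
u(\ell_i)&=qG_i(qe_i-G_i)+O(q^2),\\
u(S)&\ge q^2m^2|S|-2q\Theta-O(q^2).
\end{align*}
Together with \eqref{theta} and \eqref{variance}, this gives
\[
u(R)\le q\Theta+O(q^2)=O(q\Delta^2+q^2).
\]
As $\lambda>0$, averaging in \eqref{variance} provides a point $p\in S$ with $F_p=O(1+\Delta^2/q)$. The set $p^\perp$ contains $O(1)$ points of $Z$ and the rich lines, and at most $F_p/m+O(1)$ points of $S$. Each of these has $u$-weight $O(q^2)$. Hence $u(p^\perp)=O(q\Delta^2+q^2)$. Now \eqref{atS} gives $|\Delta|=O(1+\Delta^2/q)$. Since $\Delta=o(q)$, it follows that $\Delta=O(1)$.
\end{proof}

\begin{theorem}\label{almostall}
For every $\varepsilon>0$ there exist a finite set $M\subset[\frac13,\frac12)$ and a constant $C$ with the following property. If $q$ is odd and $Y$ is a non-trivial intriguing set of type 4 with parameter $x\le(\frac12-\varepsilon)q$, then $|x-\mu q|\le C$ for some $\mu\in M$.

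Consequently, for odd $q$, the number of parameters of non-trivial intriguing sets of type 4 is $o(q)$.
\end{theorem}
\begin{proof}
We return to ordinary limits. Along any sequence of non-trivial sets with $q$ odd, $q\to\infty$ and $x/q\to\mu<\frac12$, the difference $x-\mu q$ is bounded. Otherwise we could pass to a subsequence with $|x-\mu q|\to\infty$, contradicting Lemma \ref{bounded} with $m=1-2\mu$.

Let $M_0$ be the set of all such limits $\mu$ with $\mu\le\frac12-\varepsilon$. They are at least $\frac13$ by Theorem \ref{small}. Suppose that $M_0$ is infinite, and choose $\mu_j\in M_0$ with $\mu_j\to\mu$ and $\mu_j\ne\mu$. For each $j$ there is a non-trivial set with
\[
|x/q-\mu_j|<\tfrac12|\mu_j-\mu|\qquad\text{and}\qquad q|\mu_j-\mu|>j.
\]
These sets satisfy $q\to\infty$, $x/q\to\mu$ and $|x-\mu q|\to\infty$, a contradiction. So $M:=M_0\cup\{\frac13\}$ is finite.

If no constant $C$ existed, there would be a sequence of non-trivial sets with $x\le(\frac12-\varepsilon)q$ and $\min_{\mu\in M}|x-\mu q|\to\infty$. Then $q\to\infty$, and along a subsequence $x/q$ would converge to an element of $M$. This again contradicts the first paragraph.

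Finally, $x$ is an integer by Lemma \ref{boolean}(a), and complementation preserves non-triviality. So non-trivial sets have at most $2\varepsilon q+O_\varepsilon(1)$ different parameters, for every $\varepsilon>0$.
\end{proof}

\end{document}
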